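\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\LL{\mathbb L}
\newcommand\A{\mathbb A}
\newcommand\B{\mathbb B}
\newcommand\D{\mathbb D}
\newcommand\M{\mathscr M}
\newcommand\mn{\R^{2\times 2}}
\newcommand\e{\varepsilon}
\newcommand\db{\bar\partial}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\title[The critical exponent of 2D elasticity]{The critical Meyers exponent of two-dimensional elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

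\begin{abstract}
The gradient of a solution to an elliptic system with measurable coefficients is integrable to some power larger than $2$. The best power is known for two-dimensional conductivity. We determine it for two-dimensional linear elasticity when the elasticity tensor lies between two isotropic tensors whose bulk moduli enclose $0$. It is an explicit function of the cross-ratio of the four moduli, and integrability fails at that power for a mixture of the two isotropic materials. We also find the optimal H\"older exponent and the critical exponent for very weak solutions.

In particular, for isotropic media with shear contrast $K$ and Poisson ratio at most $\nu$, the critical exponent is $1+(1+\sqrt{1+\delta^2})/\delta$, with $\delta^2=(1+\nu)(K-1)/2$. If a positive lower bound on the bulk modulus is prescribed as well, we obtain upper and lower bounds that agree to leading order for weak shear contrast.
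\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the elastic counterpart of a question raised by Milton \cite{milton} and answered in \cite{astala,leonetti.nesi,faraco} for planar conductors: how much can a field concentrate in a composite whose moduli are bounded but whose geometry is arbitrary? We first describe the problem, which is two-dimensional throughout.

An elasticity tensor is a symmetric linear mapping on symmetric $2\times2$ matrices, extended by $0$ to skew-symmetric ones. We fix two isotropic tensors
\[
\LL_jF=\lambda_j(\tr F)\,I_2+\mu_j(F+F^T),\qquad j=1,2,
\]
whose shear moduli $\mu_j$ and bulk moduli $\kappa_j:=\lambda_j+\mu_j$ satisfy
\begin{equation}\label{hyp}
0<\mu_1<\mu_2,\qquad -\mu_1<\kappa_1<\kappa_2.
\end{equation}
Let $\M$ be the set of elasticity tensors $\A$ with $\LL_1\le\A\le\LL_2$ in the sense of quadratic forms. Given an open set $\Omega\subset\R^2$ and a measurable $\LL:\Omega\to\M$, we consider
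\begin{equation}\label{eq}
\dv(\LL\nabla u)=\dv G\quad\mbox{in }\Omega.
\end{equation}
The \emph{critical exponent} $p_c$ of $\M$ is the supremum of those $p$ such that, for all $\Omega$ and $\LL$, every $H^1_{\rm loc}$ solution of \eqref{eq} with $G=0$ belongs to $W^{1,p}_{\rm loc}$.

The perturbation arguments of Bojarski \cite{bojarski} and Meyers \cite{meyers} show that $p_c>2$; see \cite{hmw} for elasticity. For planar conductivity, the critical exponent was derived by Leonetti and Nesi \cite{leonetti.nesi} from Astala's theorem \cite{astala}. Milton's prediction that isotropic conductors are as bad as anisotropic ones was confirmed in \cite{faraco,afs}. These results rely on the fact that a potential and its stream function form a quasiregular mapping of the plane. In elasticity there are two potentials and two stream functions, and the energy does not see rotations. As far as we know, no optimal exponent has been identified in that setting.

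Define
\begin{equation}\label{def.k}
\delta:=\sqrt{\frac{(\kappa_2-\kappa_1)(\mu_2-\mu_1)}{(\kappa_1+\mu_1)(\kappa_2+\mu_2)}},\qquad
k:=\frac{\delta}{1+\sqrt{1+\delta^2}}\in(0,1).
\end{equation}
Our main results, Theorems \ref{thm.reg} and \ref{thm.ex}, imply that
\begin{equation}\label{pc}
p_c=1+\frac1k\qquad\mbox{whenever }\kappa_1\le0\le\kappa_2,
\end{equation}
and that the exponent is unchanged if $\LL$ takes only the values $\LL_1$ and $\LL_2$. The case $\kappa_1=0$ answers the question for the class of all positive definite isotropic media with a given shear contrast and a given upper bound on the Poisson ratio (Corollary~\ref{cor.iso}). When $\kappa_1\kappa_2>0$ we do not determine $p_c$ exactly. We bound it from both sides, and we show that \eqref{pc} cannot hold for all such moduli.

The proof rests on the choice of a null Lagrangian. A divergence-free stress is locally of the form $2\,{\rm cof}\,\nabla v$. For two suitable linear combinations $w_1,w_2$ of $u$ and $v$, the constraint $\LL\in\M$ implies, when $\kappa_1\le0\le\kappa_2$, that
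\[
\det\nabla w_1-\det\nabla w_2\ \ge\ \frac{1-k^2}{2(1+k^2)}\big(|\nabla w_1|^2+|\nabla w_2|^2\big).
\]
This is a Beltrami inequality for the $\C^2$-valued map $(w_1,\bar w_2)$. It can be exploited without loss because the $L^p$ norm of the Beurling transform has recently been computed \cite{agazzi}. Translations by the determinants of the displacement gradient and of the stress are classical in the theory of bounds on effective moduli \cite{cherkaev.gibiansky,clm}. The two-phase counterexample adapts the staircase laminates of \cite{milton,faraco,afs}.

Section \ref{sec.known} collects the results that we use. The two theorems are stated and proved in Section \ref{sec.main}. Section \ref{sec.iso} gives their consequences for isotropic media and discusses the case $\kappa_1>0$.

\medskip
We use the following notation.
\begin{itemize}
\item[-] $\R^2$ is identified with $\C$, and $\partial:=\frac12(\partial_1-i\partial_2)$, $\db:=\frac12(\partial_1+i\partial_2)$.
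\item[-] For $F\in\mn$, the numbers $F_\pm\in\C$ are defined by $Fz=F_+z+F_-\bar z$. Thus $F$ is symmetric if and only if $F_+$ is real, and
\[
F\cdot G=2\re\big(F_+\overline{G_+}+F_-\overline{G_-}\big),\qquad \det F=|F_+|^2-|F_-|^2.
\]
\item[-] In these coordinates $(\nabla u)_+=\partial u$, $(\nabla u)_-=\db u$, and
\begin{equation}\label{coord}
\dv F=2(\db F_++\partial F_-),\qquad (\LL_jF)_+=2\kappa_j\re F_+,\qquad(\LL_jF)_-=2\mu_jF_-.
\end{equation}
\item[-] Real linear forms on $\R^2$ are extended to complex linear forms on $\C^2$, and real quadratic forms to Hermitian forms.
\item[-] $p^*:=\max\{p,p/(p-1)\}$, $\|\cdot\|_p$ is the norm of $L^p(\R^2)$, and $H:=(1+k)/(1-k)$.
\end{itemize}

\section{Known results}\label{sec.known}

For comparison, we recall the scalar theory. If a symmetric conductivity has its eigenvalues in $[1/K,K]$, then solutions in $W^{1,q}_{\rm loc}$ with $q>2K/(K+1)$ belong to $W^{1,p}_{\rm loc}$ for all $p<2K/(K-1)$ \cite{astala,leonetti.nesi}. Both exponents are optimal for two isotropic phases \cite{afs}. Two anisotropic phases are treated in \cite{npp,fanzon.palombaro}.

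The Beurling transform $S$ is the Fourier multiplier with symbol $\bar\xi/\xi$. It is an isomorphism of $L^p(\R^2;\C)$ for $1<p<\infty$ and, for $f,g$ in that space,
\begin{equation}\label{S}
\db f=\partial g\iff f=Sg,\qquad\qquad S^{-1}f=\overline{S\bar f}.
\end{equation}
The following theorem was conjectured by Iwaniec \cite{iwaniec} and is proved in \cite[Corollary~2]{agazzi}.

\begin{theorem}\label{thm.S}
For $1<p<\infty$ and $f\in L^p(\R^2;\C)$, $\ \|Sf\|_p\le(p^*-1)\|f\|_p$.
\end{theorem}

The same inequality holds for $\C^2$-valued $f$, with the Euclidean norm on $\C^2$. Indeed, following Marcinkiewicz and Zygmund, apply it to $\langle f,e\rangle$, take $p$-th powers, and average over the unit vectors $e\in\C^2$.

The square of $S$ is a Calder\'on--Zygmund operator. Hence \cite[Chapter II]{stein} there is an absolute constant $c_0$ such that
\begin{equation}\label{S2}
\tfrac12\big\|f-\overline{S^2f}\big\|_p\le c_0(p^*-1)\|f\|_p,\qquad1<p<\infty.
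\end{equation}
This will be needed only when $\kappa_1\kappa_2>0$.

Finally, the determinant is a null Lagrangian, so $\int|\partial u|^2=\int|\db u|^2$ for $u\in H^1_0(\Omega;\R^2)$. By \eqref{coord}, every measurable $\LL:\Omega\to\M$ therefore satisfies
\begin{equation}\label{coer}
\int_\Omega\LL\nabla u\cdot\nabla u\,dx\ge\big(\mu_1+\min\{\kappa_1,0\}\big)\int_\Omega|\nabla u|^2\,dx,\qquad u\in H^1_0(\Omega;\R^2).
\end{equation}

\begin{remark}
This use of the determinant for negative bulk moduli is that of \cite{gutierrez,briane.francfort}. Those papers treat the borderline case $\kappa_1=-\mu_1$, in which lamination can destroy strict strong ellipticity. Consistently, the exponent in \eqref{pc} tends to $2$ as $\kappa_1\downarrow-\mu_1$.\hfill\P
\end{remark}

\section{The main results}\label{sec.main}

Set
\[
\varrho:=\max\left\{0,\ \frac{\kappa_1\kappa_2\,(\mu_2-\mu_1)}{\mu_1\mu_2\,(\kappa_2-\kappa_1)}\right\},
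\]
and call $p\in(1,\infty)$ \emph{admissible} if
\begin{equation}\label{adm}
k\,(1+c_0\sqrt\varrho)\,(p^*-1)<1.
\end{equation}
The admissible exponents form an interval, possibly empty. If $\kappa_1\le0\le\kappa_2$, then $\varrho=0$ and that interval is
\[
1+k<p<1+\frac1k.
\]

\begin{theorem}[\sf Regularity]\label{thm.reg}
Assume \eqref{hyp}, and let $\LL:\Omega\to\M$ be measurable.
\begin{itemize}
\item[(i)] If $\Omega=\R^2$, $p$ is admissible and $G\in L^p$, then \eqref{eq} has a solution with $\nabla u\in L^p$, unique up to constants. Moreover $\|\nabla u\|_p\le C\|G\|_p$, where $C$ depends only on $p,\LL_1,\LL_2$.
\item[(ii)] If $q\le p$ are admissible and $G\in L^p_{\rm loc}$, then every $W^{1,q}_{\rm loc}$ solution of \eqref{eq} belongs to $W^{1,p}_{\rm loc}$.
\item[(iii)] If $\kappa_1\le0\le\kappa_2$ and $G=0$, then every $H^1_{\rm loc}$ solution of \eqref{eq} is locally H\"older continuous with exponent $(1-k)/(1+k)$.
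\end{itemize}
\end{theorem}

The second theorem requires no sign condition on the bulk moduli.

\begin{theorem}[\sf Singular solutions]\label{thm.ex}
Assume \eqref{hyp}, and take $G=0$.
\begin{itemize}
\item[(i)] For $p=1+k$ and for $p=1+1/k$, there is a measurable $\LL:\R^2\to\M$ for which $u(z)=z|z|^{-2/p}$ solves \eqref{eq} in $\R^2$.
\item[(ii)] On $Q:=(0,1)^2$ there are a measurable $\LL:Q\to\{\LL_1,\LL_2\}$ and a solution $u\in H^1(Q;\R^2)$ of \eqref{eq}, with affine boundary values, such that $\nabla u\notin L^{1+1/k}_{\rm loc}(Q)$.
\end{itemize}
\end{theorem}

\begin{remark}
The map in (i) belongs to $W^{1,q}_{\rm loc}$ exactly when $q<p$. It is unbounded for $p=1+k$, and homogeneous of degree $(1-k)/(1+k)$ for $p=1+1/k$. So, when $\kappa_1\le0\le\kappa_2$, neither end of the interval in Theorem \ref{thm.reg}(ii) can be moved, and the exponent in (iii) is optimal. In particular \eqref{pc} holds.\hfill\P
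\end{remark}

Subsection \ref{sub.alg} contains two algebraic lemmas. The theorems are proved in Subsections \ref{sub.reg} and \ref{sub.ex}.

\subsection{The constitutive inequality}\label{sub.alg}

Consider the quadratic forms
\[
q_\kappa(x,y):=\frac{(y-\kappa_1x)(y-\kappa_2x)}{\kappa_2-\kappa_1},\qquad
q_\mu(x,y):=\frac{(y+\mu_1x)(y+\mu_2x)}{\mu_2-\mu_1}.
\]
To a pair of matrices $(F,\Sigma)$ we associate the coordinates
\begin{equation}\label{abAB}
a:=F_+,\qquad b:=F_-,\qquad A:=\tfrac12\Sigma_+,\qquad B:=-\tfrac12\Sigma_-.
\end{equation}
A field $F$ is locally a gradient if and only if $\db a=\partial b$. A field $\Sigma$ is divergence free if and only if $\db A=\partial B$.

\begin{lemma}\label{lem.cone}
There exists $\A\in\M$ with $\Sigma=\A F$ if and only if $A$ is real and
\begin{equation}\label{cone}
q_\kappa(\re a,A)+q_\mu(b,B)\le0.
\end{equation}
The tensor $\A$ can then be chosen as a Borel function of $(F,\Sigma)$.
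\end{lemma}

\begin{proof}
Either condition implies that $\Sigma$ is symmetric, and we may replace $F$ by its symmetric part. The tensor $\D:=\LL_2-\LL_1$ is positive definite on symmetric matrices. The elements of $\M$ are the tensors
\[
\A=\tfrac12\big(\LL_1+\LL_2+\D^{1/2}\,\mathbb K\,\D^{1/2}\big)
\]
with $\mathbb K$ a symmetric contraction. The relation $\Sigma=\A F$ reads $Y'=\mathbb KY$, where
\[
Y:=\D^{1/2}F,\qquad Y':=\D^{-1/2}\big(2\Sigma-(\LL_1+\LL_2)F\big).
\]
Such a $\mathbb K$ exists if and only if $|Y'|\le|Y|$. Indeed, take $\mathbb K=0$ if $Y'=0$. Otherwise take $|Y'|/|Y|$ times the reflection that exchanges the directions of $Y$ and $Y'$, or times the identity if those directions agree. By \eqref{coord},
\[
\tfrac14\big(|Y'|^2-|Y|^2\big)=\D^{-1}(\Sigma-\LL_1F)\cdot(\Sigma-\LL_2F)=4\big(q_\kappa(\re a,A)+q_\mu(b,B)\big).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem.diag}
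There are independent real linear forms $\ell_1,\ell_2$ on $\R^2$ such that
\begin{equation}\label{diag}
q_\kappa=\ell_2^2-k^2\ell_1^2,\qquad q_\mu=\ell_1^2-k^2\ell_2^2,
\end{equation}
and such that $\ell_2/\ell_1$ equals $-k,\ k,\ 1/k,\ -1/k$ at $(1,\kappa_1)$, $(1,\kappa_2)$, $(1,-\mu_2)$, $(1,-\mu_1)$, respectively. Further, $\ell_1(1,0)\neq0$, and $h:=\ell_2(1,0)/\ell_1(1,0)$ satisfies
\begin{equation}\label{h}
|h|\le k+\sqrt\varrho.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{def.k}, $\delta=2k/(1-k^2)$, so that
\[
\frac{(\kappa_2+\mu_1)(\kappa_1+\mu_2)}{(\kappa_1+\mu_1)(\kappa_2+\mu_2)}=1+\delta^2=\Big(\frac{1+k^2}{1-k^2}\Big)^2.
\]
Thus $(\kappa_1,\kappa_2,-\mu_2,-\mu_1)$ and $(-k,k,1/k,-1/k)$ have the same cross-ratio. A real M\"obius transformation $y\mapsto\ell_2(1,y)/\ell_1(1,y)$ maps the first quadruple to the second. Comparing zero sets, we get
\[
\ell_2^2-k^2\ell_1^2=c\,q_\kappa,\qquad\ell_1^2-k^2\ell_2^2=c'q_\mu.
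\]
Evaluation at $(1,-\mu_1)$ and at $(1,\kappa_1)$ gives $c>0$ and $c'>0$. The two left-hand sides have the same determinant, while $q_\kappa$ and $q_\mu$ both have determinant $-1/4$. Hence $c=c'$, and \eqref{diag} follows upon dividing $\ell_1,\ell_2$ by $\sqrt c$.

Since $q_\mu(1,0)>0$, we have $\ell_1(1,0)\ne0$ and $0<1-k^2h^2\le1$. Then
\[
h^2-k^2=(1-k^2h^2)\,\frac{q_\kappa(1,0)}{q_\mu(1,0)}\le\varrho,
\]
which implies \eqref{h}.
\end{proof}

\subsection{Proof of Theorem \ref{thm.reg}}\label{sub.reg}

Below, $C$ depends only on $p,\LL_1,\LL_2$.

\medskip
\noindent{\sf Step 1 -- The a priori estimate.}
Let $p$ be admissible, and let $u$ solve \eqref{eq} in $\R^2$ with $\nabla u,G\in L^p$. Let $a,b,A,B$ be the coordinates \eqref{abAB} of $(\nabla u,\LL\nabla u-G)$. By \eqref{S}, $a=Sb$ and $A=SB$. Set
\[
a_j:=\ell_j(a,A),\qquad b_j:=\ell_j(b,B),\qquad P:=(a_1,\bar b_2),\qquad N:=(b_1,\bar a_2).
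\]
Then $a_j=Sb_j$, so the second identity in \eqref{S} gives
\begin{equation}\label{PSN}
P=SN.
\end{equation}

Let primes denote the same quantities for the pair $(\nabla u,\LL\nabla u)$. They differ from the unprimed ones by at most $C|G|$. By Lemmas \ref{lem.cone} and \ref{lem.diag}, and because $A'$ is real,
\begin{equation}\label{point}
|b_1'|^2+(\re a_2')^2\le k^2\big((\re a_1')^2+|b_2'|^2\big),\qquad\im a_2'=h\im a_1'.
\end{equation}
By \eqref{h} there is a real $\eta$ with $|\eta|\le\sqrt\varrho$ and $|h-\eta|\le k$. Define
\[
\tilde N:=\big(b_1,\ \overline{a_2-i\eta\im a_1}\big),
\]
so that $\tilde N=N$ when $\varrho=0$. Adding $(\im a_2'-\eta\im a_1')^2\le k^2(\im a_1')^2$ to the inequality in \eqref{point} yields $|\tilde N'|\le k|P'|$. Hence
\begin{equation}\label{beltrami}
|\tilde N|\le k|P|+C|G|\quad\mbox{a.e.}
\end{equation}

Next, $S^{-1}(i\im a_1)=\frac12\big(b_1-\overline{S^2b_1}\big)$, so \eqref{PSN} gives
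\[
|P-S\tilde N|=\tfrac12|\eta|\,\big|b_1-\overline{S^2b_1}\big|.
\]
The $\C^2$-valued form of Theorem \ref{thm.S}, together with \eqref{S2}, then shows that
\[
\|P\|_p\le(1+c_0\sqrt\varrho)(p^*-1)\|\tilde N\|_p.
\]
In view of \eqref{beltrami} and \eqref{adm}, $\|P\|_p+\|\tilde N\|_p\le C\|G\|_p$. Since $\ell_1,\ell_2$ are independent, we conclude that
\begin{equation}\label{apriori}
\|\nabla u\|_p\le C\|G\|_p.
\end{equation}

\medskip
\noindent{\sf Step 2 -- Existence.}
The gradients in $L^p(\R^2)$ are the fields $F_b$ with $(F_b)_+=Sb$ and $(F_b)_-=b$, where $b\in L^p(\R^2;\C)$. By \eqref{coord} and \eqref{S}, equation \eqref{eq} for $\nabla u=F_b$ reads
\[
\mathcal T_\LL b:=(\LL F_b)_-+S^{-1}(\LL F_b)_+=G_-+S^{-1}G_+.
\]
The operator $\mathcal T_\LL$ is real linear and bounded on $L^p$. Estimate \eqref{apriori}, with $G_+=0$ and $G_-=\mathcal T_\LL b$, gives $\|b\|_p\le C\|\mathcal T_\LL b\|_p$. This holds uniformly along the segment from $\LL_1$ to $\LL$, because $\M$ is convex.

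Now $\mathcal T_{\LL_1}=2\mu_1+2\kappa_1\Pi$, where $\Pi b:=S^{-1}\re Sb$ is a bounded projection. That operator is invertible since $\mu_1>0$ and $\kappa_1+\mu_1>0$. By the method of continuity $\mathcal T_\LL$ is invertible, which proves (i). The same argument applies in $L^q\cap L^r$ when $q$ and $r$ are both admissible.

\medskip
\noindent{\sf Step 3 -- Localization.}
Let $u$ be as in (ii), and extend $\LL$ by $\LL_1$ outside $\Omega$. For $\zeta\in C_c^\infty(\Omega)$,
\[
\dv\big(\LL\nabla(\zeta u)\big)=\dv\big(\zeta G+\LL(u\otimes\nabla\zeta)\big)+f\quad\mbox{in }\R^2,\qquad f:=(\LL\nabla u-G)\nabla\zeta.
\]
The field $f\in L^q$ has compact support. It has mean zero, as is seen by testing \eqref{eq} with $\zeta e_1$ and $\zeta e_2$. The gradient $G_0$ of its logarithmic potential thus satisfies $\dv G_0=f$, belongs to $W^{1,q}_{\rm loc}$, and is $O(|x|^{-2})$ at infinity.

Take $r\in[q,p]$ with $1/r\ge1/q-1/2$. By the Sobolev embedding,
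\[
\zeta G+\LL(u\otimes\nabla\zeta)+G_0\in L^q\cap L^r.
\]
Existence in $L^q\cap L^r$ and uniqueness in $L^q$ imply that $\nabla(\zeta u)\in L^r$. So $u\in W^{1,r}_{\rm loc}$. At most two such steps lead from $q$ to $p$, which proves (ii).

\medskip
\noindent{\sf Step 4 -- H\"older continuity.}
We follow Morrey's argument \cite{morrey}. Under the assumptions of (iii), on any disk compactly contained in $\Omega$ there is $v\in H^1$ with $\partial v=A$ and $\db v=B$. The map
\[
W:=\big(\ell_1(u,v),\ \overline{\ell_2(u,v)}\big)
\]
satisfies $\partial W=P$ and $\db W=N$. Here \eqref{beltrami} reduces to $|N|\le k|P|$.

Let $J(r)$ be the integral of $|P|^2-|N|^2=\det\nabla W_1+\det\nabla W_2$ over a disk $B_r(x)$. Expanding the trace of $W$ in a Fourier series, we get, for a.e.\ $r$,
\[
J(r)\le\frac r2\int_{\partial B_r(x)}|\partial_\tau W|^2\,ds\le\frac r2\int_{\partial B_r(x)}(|P|+|N|)^2\,ds\le\frac{Hr}2\,J'(r),
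\]
where $\partial_\tau$ is the tangential derivative. Thus $r^{-2/H}J(r)$ is nondecreasing. Since $|\nabla u|^2\le C(|P|^2-|N|^2)$, the Dirichlet growth theorem gives $u\in C^{0,1/H}_{\rm loc}$. The proof of Theorem \ref{thm.reg} is complete.

\subsection{Proof of Theorem \ref{thm.ex}}\label{sub.ex}

Step 1 proves (i), and the remaining steps prove (ii).

\medskip
\noindent{\sf Step 1 -- Radial solutions.}
For $p>1$, the map $u=z|z|^{-2/p}$ is in $W^{1,1}_{\rm loc}(\R^2)$. Moreover $a=\partial u$ is real and $a=(p-1)|b|$, where $b=\db u$. Given $y\in\R$, let $\Sigma$ have the coordinates $(A,B)=y(a,b)$. This field is symmetric and divergence free in $\R^2$. The left-hand side of \eqref{cone} equals
\begin{equation}\label{radial}
q_\kappa(1,y)\,a^2+q_\mu(1,y)\,|b|^2.
\end{equation}

For $y\in[\kappa_1,\kappa_2]$ we have $q_\mu(1,y)>0$, hence $\ell_1(1,y)\neq0$. As $\ell_2/\ell_1$ goes from $-k$ to $k$ on that interval, we may choose $y$ with $\ell_2(1,y)=0$. Then \eqref{radial} is a multiple of $|b|^2-k^2a^2$, which vanishes for $p=1+1/k$. In the same way, there is $y\in[-\mu_2,-\mu_1]$ with $\ell_1(1,y)=0$. Then \eqref{radial} is a multiple of $a^2-k^2|b|^2$, which vanishes for $p=1+k$. In both cases Lemma \ref{lem.cone} provides $\LL$.

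\medskip
\noindent{\sf Step 2 -- Lamination.}
Let $\A,\B\in\M$, $\theta\in(0,1)$, and let $n$ be a unit vector. For $F\in\mn$ and $c\in\R^2$, consider
\[
\theta\,\A F'\cdot F'+(1-\theta)\,\B F''\cdot F'',\qquad F':=F+(1-\theta)\,c\otimes n,\quad F'':=F-\theta\,c\otimes n.
\]
This is strictly convex in $c$, because $\LL_1(c\otimes n)\cdot(c\otimes n)=\kappa_1(c\cdot n)^2+\mu_1|c|^2$ is positive definite. Denote by $TF$ and $UF$ the values of $F'$ and $F''$ at the minimizer. They are linear in $F$, and they are characterized by
\begin{equation}\label{traction}
(\A TF-\B UF)\,n=0.
\end{equation}
The minimum is $\A^*F\cdot F$, where $\A^*:=\theta\,\A T+(1-\theta)\,\B U$ is an elasticity tensor that depends continuously on $\A$. Taking $c=0$ shows that $\A^*\le\LL_2$. Replacing $\A$ and $\B$ by $\LL_1$ shows that $\A^*\ge\LL_1$. So $\A^*\in\M$.

The next lemma is the classical corrector result for laminates \cite{briane,tartar}. We include its short proof because our tensors need not be positive.

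\begin{lemma}\label{lem.corr}
Let $\LL:Q\to\M$ equal $\A^*$ on an open set $R\subset Q$, and let $u\in H^1(Q;\R^2)$ satisfy $\dv(\LL\nabla u)=0$. Set $\chi_m(x):=\chi(m\,x\cdot n)$, where $\chi$ is the characteristic function of $(0,\theta)+\mathbb Z$. Let $\LL_{(m)}$ equal $\chi_m\A+(1-\chi_m)\B$ on $R$ and $\LL$ elsewhere. Let $u_m\in u+H^1_0$ satisfy $\dv(\LL_{(m)}\nabla u_m)=0$. Then $\nabla u_m-F_m\to0$ in $L^2(Q)$, where
\[
F_m:=\chi_mT\nabla u+(1-\chi_m)U\nabla u\ \mbox{ on }R,\qquad F_m:=\nabla u\ \mbox{ on }Q\setminus R.
\]
\end{lemma}

\begin{proof}
By \eqref{traction} there are $c,d\in L^2(Q;\R^2)$, vanishing outside $R$, such that
\[
F_m=\nabla u+(\chi_m-\theta)\,c\otimes n,\qquad\LL_{(m)}F_m=\LL\nabla u+(\chi_m-\theta)\,d\otimes n^\perp.
\]
Choose $\tilde c,\tilde d\in C_c^\infty(R;\R^2)$ within $\e$ of $c,d$ in $L^2$. Let $\psi$ be a periodic primitive of $\chi-\theta$, and set $\tilde u_m:=u+m^{-1}\psi(m\,x\cdot n)\,\tilde c$. Then $\limsup_m\|\nabla\tilde u_m-F_m\|_{L^2}\le\e$. Also,
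\[
\dv\big((\chi_m-\theta)\,\tilde d\otimes n^\perp\big)=(\chi_m-\theta)(\nabla\tilde d)\,n^\perp
\]
tends to $0$ weakly in $L^2$, hence strongly in $H^{-1}$. Consequently
\[
\limsup_m\|\dv(\LL_{(m)}\nabla\tilde u_m)\|_{H^{-1}}\le C\e.
\]
By \eqref{coer}, $\limsup_m\|\nabla u_m-\nabla\tilde u_m\|_{L^2}\le C\e$. Now let $\e\to0$.
\end{proof}

As a consequence, for every continuous $f\ge0$ and every measurable $\omega\subset Q$,
\begin{equation}\label{lsc}
\begin{split}
\liminf_m\int_{\omega\cap R}\chi_mf(\nabla u_m)\,dx&\ge\theta\int_{\omega\cap R}f(T\nabla u)\,dx,\\
\liminf_m\int_{\omega\cap R}(1-\chi_m)f(\nabla u_m)\,dx&\ge(1-\theta)\int_{\omega\cap R}f(U\nabla u)\,dx,\\
\liminf_m\int_{\omega\setminus R}f(\nabla u_m)\,dx&\ge\int_{\omega\setminus R}f(\nabla u)\,dx.
\end{split}
\end{equation}
Indeed, equality holds for bounded Lipschitz $f$, since $\chi_m\rightharpoonup\theta$ weakly-$*$ in $L^\infty$. A general $f$ is an increasing limit of such functions.

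\medskip
\noindent{\sf Step 3 -- A staircase.}
For $(s,t)\in\R^2$, define real numbers $a,A,b,B$ by
\[
\ell_1(a,A)=\ell_2(b,B)=\frac{s+t}2,\qquad\ell_2(a,A)=\ell_1(b,B)=\frac{s-t}2.
\]
Through \eqref{abAB} they determine two matrices that depend linearly on $(s,t)$, namely
\[
F(s,t)={\rm diag}(a+b,\,a-b),\qquad\Sigma(s,t)=2\,{\rm diag}(A-B,\,A+B).
\]
We record three properties.
\begin{itemize}
\item[(a)] $(F_{11},\Sigma_{22})$ depends only on $s$, and $(F_{22},\Sigma_{11})$ only on $t$. Indeed, $(\ell_1,\ell_2)$ equals $(s,s)$ at $(a+b,A+B)$ and $(t,-t)$ at $(a-b,A-B)$.
\item[(b)] If $s,t>0$ and $1/H\le s/t\le H$, then $\Sigma=\A F$ for some $\A\in\M$. Indeed, the left-hand side of \eqref{cone} is $\frac12\big((s-t)^2-k^2(s+t)^2\big)$.
\item[(c)] $\Sigma=\LL_1F$ if $t=Hs$, and $\Sigma=\LL_2F$ if $s=Ht$. Indeed, Lemma \ref{lem.diag} then gives $A=\kappa_ja$ and $B=-\mu_jb$, with $j=1$ and $j=2$ respectively. In particular, $F\neq0$ on these two lines away from the origin.
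\end{itemize}

Fix an integer $j_0\ge1$ with $j_0+1<Hj_0$. For $j\ge j_0$ set
\[
\begin{array}{lllll}
z_j:=(j,j+1),&y_j:=(j+1)(1/H,1),&n_j:=e_1,&\B_j:=\LL_1&\mbox{ if $j$ is even},\\[1mm]
z_j:=(j+1,j),&y_j:=(j+1)(1,1/H),&n_j:=e_2,&\B_j:=\LL_2&\mbox{ if $j$ is odd}.
\end{array}
\]
From now on $p:=1+1/k=2H/(H-1)$. The vector $z_{j+1}-y_j$ is parallel to $n_j$. Also $z_j=\theta_jz_{j+1}+(1-\theta_j)y_j$, where $\theta_j\in(0,1)$ is given by
\begin{equation}\label{theta}
1-\theta_j=\frac{2H}{(H-1)j+2H-1}=\frac pj+O(j^{-2}).
\end{equation}

By (b), the compact set $\M_j:=\{\A\in\M:\A F(z_j)=\Sigma(z_j)\}$ is not empty. Laminate a tensor $\A\in\M_{j+1}$ with $\B_j$ as in Step 2, with parameters $\theta_j$ and $n_j$. By (a), (c) and \eqref{traction},
\begin{equation}\label{TU}
TF(z_j)=F(z_{j+1}),\qquad UF(z_j)=F(y_j),
\end{equation}
so that $\A^*\in\M_j$. Lamination thus maps $\M_{j+1}$ continuously into $\M_j$. By compactness and a diagonal extraction, there is a sequence $\A_j\in\M_j$, $j\ge j_0$, such that each $\A_j$ is the laminate of $\A_{j+1}$ with $\B_j$. Let $T_j,U_j$ be the associated linear maps.

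For $j_0\le j\le l$, define continuous functions $\Phi_{j,l}\ge0$ on $\mn$ by $\Phi_{l,l}:=0$ and
\begin{equation}\label{Phi}
\Phi_{j,l}(F):=(1-\theta_j)|U_jF|^p+\theta_j\,\Phi_{j+1,l}(T_jF),\qquad j<l.
\end{equation}
Each $\Phi_{j,l}^{1/p}$ is a seminorm, and $\Phi_{j,l}$ is nondecreasing in $l$. Hence
\[
Z_j:=\big\{F:\ \textstyle\sup_l\Phi_{j,l}(F)<\infty\big\}
\]
is a linear subspace, and $F\in Z_j$ if and only if $T_jF\in Z_{j+1}$. By \eqref{theta}, the product $\theta_{j_0}\cdots\theta_{j-1}$ is bounded below by a positive multiple of $j^{-p}$. So, by \eqref{TU} and (c), there is $\gamma>0$ such that
\[
\Phi_{j_0,l}\big(F(z_{j_0})\big)=\sum_{j=j_0}^{l-1}\theta_{j_0}\cdots\theta_{j-1}(1-\theta_j)\,|F(y_j)|^p\ge\gamma\sum_{j=j_0}^{l-1}\frac1j.
\]
Therefore
\begin{equation}\label{notZ}
F(z_{j_0})\notin Z_{j_0}.
\end{equation}

\medskip
\noindent{\sf Step 4 -- The two-phase mixture.}
We construct a decreasing sequence of open sets $R_j\subset Q$ and tensors $\LL^j$ that equal $\A_j$ on $R_j$ and take their values in $\{\LL_1,\LL_2\}$ elsewhere. We denote by $u^j$ the solution of $\dv(\LL^j\nabla u^j)=0$ with boundary values $F(z_{j_0})x$; it exists and is unique by \eqref{coer}.

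We start from $R_{j_0}:=Q$, so that $\nabla u^{j_0}=F(z_{j_0})$. We pass from stage $j$ to stage $j+1$ as in Lemma \ref{lem.corr}, replacing $\A_j$ on $R_j$ by layers of $\A_{j+1}$ and $\B_j$ of period $1/m_j$. The set $R_{j+1}$ is the part of $R_j$ where $\chi_{m_j}=1$. It remains to choose the integers $m_j$.

Fix a disk $\omega$ with $\bar\omega\subset Q$. Call stage $j$ \emph{active} if
\[
\int_{\omega\cap R_j}\dist(\nabla u^j,Z_j)\,dx>0.
\]
Stage $j_0$ is active by \eqref{notZ}. If stage $j$ is active, then so is stage $j+1$ for all large $m_j$, by the first inequality in \eqref{lsc}. Next set
\[
I_{j,l}:=\int_{\omega\setminus R_j}|\nabla u^j|^p\,dx+\int_{\omega\cap R_j}\Phi_{j,l}(\nabla u^j)\,dx\in[0,\infty].
\]
At an active stage, $I_{j,l}\to\infty$ as $l\to\infty$, by monotone convergence. By \eqref{lsc} and \eqref{Phi}, $\liminf_{m_j\to\infty}I_{j+1,l}\ge I_{j,l}$ for $j<l$.

We now define integers $j_0<j_1<\cdots$ and numbers $1=\e_0\ge\e_1\ge\cdots>0$. Let $M\ge1$, and suppose that the active stage $j_{M-1}$ has been reached. Choose $j_M>j_{M-1}$ with $I_{j_{M-1},j_M}>M$. For $j=j_{M-1},\dots,j_M-1$ in turn, take $m_j$ so large that stage $j+1$ is active, that $I_{j+1,j_M}>M$, and that
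\begin{equation}\label{choice}
|R_{j+1}|\le\frac{1+\theta_j}2\,|R_j|,\qquad\|\nabla u^{j+1}-\nabla u^j\|_{L^2(Q\setminus R_j)}\le2^{-j}\e_{M-1}.
\end{equation}
At stage $j_M$ we then have $\int_{\omega\setminus R_{j_M}}|\nabla u^{j_M}|^p\,dx>M$. By Fatou's lemma, there is $\e_M\in(0,\e_{M-1}]$ such that, for any matrix field $E$,
\begin{equation}\label{fatou}
\|E-\nabla u^{j_M}\|_{L^2(Q\setminus R_{j_M})}\le\e_M\quad\Longrightarrow\quad\int_\omega|E|^p\,dx>M.
\end{equation}
This completes the induction.

Since $\sum_j(1-\theta_j)=\infty$, \eqref{choice} gives $|R_j|\to0$. Hence $\LL^j$ converges a.e.\ to a tensor $\LL$ with values in $\{\LL_1,\LL_2\}$. Let $u$ be the corresponding solution with boundary values $F(z_{j_0})x$. By \eqref{coer} and dominated convergence,
\[
\|\nabla u^j-\nabla u\|_{L^2(Q)}\le C\|(\LL^j-\LL)\nabla u\|_{L^2(Q)}\to0.
\]
Summing the second inequality in \eqref{choice} over $j\ge j_M$ shows that \eqref{fatou} applies to $E=\nabla u$, for every $M$. Thus $\int_\omega|\nabla u|^p\,dx=\infty$, and the proof of Theorem \ref{thm.ex} is complete.

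\section{Consequences for positive definite media}\label{sec.iso}

\subsection{Prescribed shear contrast and Poisson ratio}
The Poisson ratio of a two-dimensional isotropic material is $(\kappa-\mu)/(\kappa+\mu)$. It ranges over $(-1,1)$ for positive definite materials.

\begin{corollary}\label{cor.iso}
Let $\mu_1>0$, $K>1$ and $\nu\in(-1,1]$. Set
\[
\delta:=\sqrt{\tfrac12(1+\nu)(K-1)},\qquad p(K,\nu):=1+\frac{1+\sqrt{1+\delta^2}}{\delta}.
\]
Consider the isotropic media with bounded measurable moduli such that $\kappa\ge0$, $\mu_1\le\mu\le K\mu_1$, and the Poisson ratio is at most $\nu$. In any such medium, every $H^1_{\rm loc}$ solution of $\dv(\LL\nabla u)=0$ belongs to $W^{1,p}_{\rm loc}$ for all $p<p(K,\nu)$. For each $p>p(K,\nu)$, the conclusion fails for some mixture of two positive definite materials of that class.
\end{corollary}

\begin{proof}
Take $\mu_2:=K\mu_1$ and $\kappa_1:=0$. If $\nu<1$, take $\kappa_2:=\mu_2(1+\nu)/(1-\nu)$. The medium then has its values in $\M$, and \eqref{def.k} gives the stated $\delta$. If $\nu=1$, take for $\kappa_2$ any positive upper bound for $\kappa$. Then \eqref{def.k} gives a smaller $\delta$, which tends to the stated one as $\kappa_2\to\infty$. Since $k$ increases with $\delta$, Theorem \ref{thm.reg}(ii) proves the first assertion.

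Now let $p>p(K,\nu)$. Choose $\kappa_1>0$ small, and $\kappa_2$ large if $\nu=1$. By continuity $1+1/k<p$, and both $\LL_1$ and $\LL_2$ belong to the class. Apply Theorem \ref{thm.ex}(ii).
\end{proof}

With no restriction on the Poisson ratio, the critical exponent is thus
\[
p(K,1)=1+\left(\frac{\sqrt K+1}{\sqrt K-1}\right)^{1/2}.
\]
In plane stress the two- and three-dimensional Poisson ratios coincide. So $p(K,1/2)$ is the critical exponent for thin sheets made of arbitrary isotropic materials with shear contrast $K$. For instance, $p(5,1/2)=1+\sqrt3$.

\subsection{A positive lower bound on the bulk modulus}
For all moduli satisfying \eqref{hyp}, Theorems \ref{thm.reg} and \ref{thm.ex} give
\begin{equation}\label{two.sided}
1+\frac1{k(1+c_0\sqrt\varrho)}\le p_c\le1+\frac1k.
\end{equation}
(If no exponent is admissible, the lower bound is at most $2$ and holds trivially.) The same bounds hold if $\LL$ takes only the values $\LL_1$ and $\LL_2$. When $\mu_2\downarrow\mu_1$ with the other moduli fixed, $k=\delta/2+O(\delta^3)$ and $\sqrt\varrho=O(\delta)$. This proves the following result.

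\begin{corollary}
Fix $\mu_1>0$ and $-\mu_1<\kappa_1<\kappa_2$. As $\mu_2\downarrow\mu_1$,
\[
p_c=2\sqrt{\frac{(\kappa_1+\mu_1)(\kappa_2+\mu_1)}{(\kappa_2-\kappa_1)(\mu_2-\mu_1)}}+O(1),
\]
both for the class $\M$ and for two-phase mixtures of $\LL_1$ and $\LL_2$.
\end{corollary}

We close by showing that, for the class $\M$, the upper bound in \eqref{two.sided} can be strict. Let $\kappa_1>0$, $\mu_0\in(\mu_1,\mu_2)$ and $c:=-\mu_0/(\kappa_1+\mu_0)$. For $0<\e<1$ set
\[
\varphi:=z^2|z|^{-\e},\qquad u:=c\,\db\re\varphi-i\,\db\im\varphi,\qquad v:=c\,\kappa_1\,\db\re\varphi.
\]
Then $u\in H^1_{\rm loc}$ and $\partial v=\kappa_1\re\partial u$, so that $q_\kappa(\re\partial u,\partial v)=0$. As $\e\to0$, the pair $|z|^\e(\db u,\db v)$ converges uniformly to $(1+c)(1,-\mu_0)$, where $q_\mu$ is negative. So \eqref{cone} holds with $(A,B)=(\partial v,\db v)$, for some $\e>0$ that does not depend on $\kappa_2$. By Lemma \ref{lem.cone}, $u$ solves $\dv(\LL\nabla u)=0$ for some $\LL$ with values in $\M$. Hence $p_c\le2/\e$, whereas $1+1/k\to\infty$ as $\kappa_2\downarrow\kappa_1$.

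The sign condition in \eqref{pc} therefore cannot simply be dropped. In our proof it is what allows the rotation to be included in the Beltrami inequality; without it, the operator $S^2$ appears. We do not know the exact value of $p_c$ when $\kappa_1\kappa_2>0$, nor whether \eqref{pc} persists for small positive $\kappa_1$.

\end{document}
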